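\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\mathrm{id}}
\allowdisplaybreaks

\begin{document}

\title{Secure Index Coding Against Informed Adversaries:\\ Uncomputable Key Rates and a Gap Between Weak and Strong Secrecy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secure index coding when some adversaries hold the common key and part of the messages. Without such adversaries, the optimal key rate equals the conventional broadcast rate and does not depend on the secrecy criterion. We show that both facts fail with them. First, no algorithm, whatever its running time, approximates the optimal key rate or code length of an instance with $t$ messages within a factor $t^{1-\epsilon}$, or within any computable factor $o(t)$. A factor $t$ is trivial. This holds under perfect, strong and weak secrecy, for arbitrary nonlinear codes, and even if all receivers get private keys of sublinear length. Second, the optimal rates under weak and strong secrecy can differ by a factor linear in $t$. We give explicit instances in which a constant rate suffices if four bits may leak, while rate $t/3$ is necessary if the leakage must vanish. The main tool is a rigidity lemma that extracts an exact finite group action from any code with small error and small leakage.
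\end{abstract}

\section{Introduction}

In index coding \cite{BK}, a server broadcasts a function of $t$ messages to receivers that each know some of the messages and want another. Mojahedian, Aref and Gohari \cite{MAG} combined this problem with Shannon's cipher system \cite{Shannon} by adding an eavesdropper and shared keys. They showed that the required key lengths are determined by the conventional index coding region. In particular, with a common key alone, the optimal key rate is the conventional broadcast rate. They also showed that weak secrecy with vanishing error needs as much key as perfect secrecy with zero error. They left open the effect of side information at the adversary.

Adversaries with side information have been studied for linear codes \cite{DSC}, through conditions for the existence of secure codes \cite{Ong}, through inner and outer bounds on the capacity region \cite{LVKS,LOSAS}, and as curious receivers \cite{Narayanan}. We use the general formulation of \cite{LOSAS}, in which each adversary knows some messages and must learn nothing about a specified other message. No general characterization of the optimal rates is known in this setting.

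We prove that no effective characterization exists, even a very rough one. It is undecidable whether the optimal rate is at most $\log t$ or at least $t/3$, and $\log t$ may be replaced by any computable function that increases to infinity. By contrast, the conventional broadcast rate can be approximated within a factor $O(t\log\log t/\log t)$ in polynomial time \cite{BKL}. We also prove that strong secrecy can cost a factor of order $t$ more than weak secrecy. This is contrary to what happens in \cite{MAG}, and in the wiretap and key agreement problems, where strong secrecy is free \cite{MW}.

The closest earlier results concern exact decision problems. Li \cite{Li} and K\"uhne and Yashfe \cite{KY} proved undecidability for network coding solvability and for entropic matroids, respectively. Yashfe \cite{Yashfe} did so for membership in the closure of the entropic cone. We borrow from \cite{KY,Yashfe} the encoding of a group presentation by a partial Dowling geometry, and Lemma~\ref{lem:weak} below is essentially Yashfe's. The argument of \cite{KY} needs exact independence and exact decoding. The argument of \cite{Yashfe} tolerates errors, but does not distinguish finite groups from amenable ones. Strong secrecy lies between these regimes. Our main technical contribution, Lemma~\ref{lem:strong}, shows that it still forces a finite group. We also give a construction that turns these qualitative statements into a nearly maximal gap in rate.

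Section~\ref{sec:model} defines the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:conclusion} discusses what remains open.

\textbf{Notation.} Bold letters denote sets or vectors, and calligraphic letters denote alphabets. We write $[k]=\{1,\dots,k\}$ and $Y_{-i}=(Y_j:j\ne i)$. Logarithms are binary, and $\|\cdot\|$ is total variation distance. For permutations $\pi,\pi'$ of a finite set, $d(\pi,\pi')$ is the fraction of points at which they differ. This metric is invariant under multiplication on either side.

\section{System Model}
\label{sec:model}

\begin{mydef}[Instance]
An instance consists of messages $\boldsymbol M=(M_1,\dots,M_t)$, a list of \emph{receivers} and a list of \emph{insiders}. A receiver $(N;\boldsymbol B)$ knows the set of messages $\boldsymbol B$ and wants the message $N\notin\boldsymbol B$. An insider $(N;\boldsymbol A)$ knows $\boldsymbol A$ and must learn nothing about $N\notin\boldsymbol A$. The instance is \emph{unicast} if each message is wanted by exactly one receiver.
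\end{mydef}

\begin{mydef}[Code]
The messages and a common key $K$ are independent and uniform on finite alphabets. The server broadcasts $C$, a function of $\boldsymbol M$, $K$ and private randomness. Receivers and insiders see
\[V=(C,K)\]
and their side information. An outside eavesdropper sees only $C$. The \emph{error} of the code is the largest error probability of a receiver. Its \emph{information leakage} is the largest of
\[I(\boldsymbol M;C)\qquad\text{and}\qquad I(N;\boldsymbol A,V)\]
over all insiders $(N;\boldsymbol A)$. Its \emph{variational leakage} is the largest of
\[\|p_{\boldsymbol M,C}-p_{\boldsymbol M}p_C\|\qquad\text{and}\qquad\|p_{N,\boldsymbol A,V}-p_Np_{\boldsymbol A,V}\|.\]
\end{mydef}

\begin{mydef}[Secrecy criteria and rates]
Consider a sequence of codes, indexed by an unbounded set of integers $n$, with $\log|\mathcal M_i|=n+o(n)$ for all $i$. The sequence is
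\begin{itemize}
\item \emph{perfectly secure} if its error and leakage are zero;
\item \emph{strongly secure} if its error and variational leakage tend to zero;
\item \emph{weakly secure} if its error tends to zero and its information leakage is $o(n)$.
\end{itemize}
For each criterion, the \emph{optimal key rate} is the infimum of $\liminf\frac1n\log|\mathcal K|$ over secure sequences, and the \emph{optimal length} is the infimum of $\liminf\frac1n\log|\mathcal C|$.
\end{mydef}

All our results hold for both quantities. We write $\beta_{\mathsf{perfect}}$, $\beta_{\mathsf{strong}}$ and $\beta_{\mathsf{weak}}$ for either one.

\begin{remark}\emph{A unicast instance without insiders is the model of \cite{MAG} with a common key. The key does not help against insiders, so the results on length also apply to the model with no key and no outside eavesdropper.}
\end{remark}

\begin{remark}\emph{By coupling and Fano's inequality, variational leakage $\delta$ implies information leakage at most $1+\delta H(\boldsymbol M)$. Hence $\beta_{\mathsf{weak}}\le\beta_{\mathsf{strong}}\le\beta_{\mathsf{perfect}}$. Moreover, every weakly secure sequence satisfies
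\begin{equation}\label{eq:adm}
H(N|\boldsymbol B,V)=o(n),\qquad H(N|\boldsymbol A,V)=n+o(n),\qquad I(\boldsymbol M;C)=o(n)
\end{equation}
for all receivers $(N;\boldsymbol B)$ and all insiders $(N;\boldsymbol A)$, respectively. We call a sequence satisfying \eqref{eq:adm} \emph{admissible}.}
\end{remark}

\section{Main Results}
\label{sec:main}

\subsection{The optimal rates cannot be approximated}

\begin{theorem}\label{thm:main}
Let $\beta$ be any of $\beta_{\mathsf{perfect}},\beta_{\mathsf{strong}},\beta_{\mathsf{weak}}$. Let $f$ be a computable, nondecreasing and unbounded integer function with $f(t)<t/3$. No algorithm distinguishes unicast instances with
\[\beta\le f(t)\qquad\text{from those with}\qquad\beta\ge t/3.\]
This remains true for instances promised to have perfectly secure binary linear codes of rate at most $t$.
\end{theorem}

On these instances $1\le\beta\le t$, so approximation within a factor $t$ is trivial. The theorem excludes a factor $t^{1-\epsilon}$, and its proof excludes every computable factor $o(t)$.

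\begin{corollary}\label{cor:keys}
Theorem~\ref{thm:main} still holds, for each criterion, if every receiver may also share with the server a private key of $o(n)$ bits that is unknown to all adversaries.
\end{corollary}

\subsection{Weak versus strong secrecy}

\begin{theorem}\label{thm:gap}
There are a constant $c$ and explicit unicast instances with arbitrarily large $t$ such that:
\begin{enumerate}
\item[(a)] for every even $n\ge4$, some zero-error binary linear code for $n$-bit messages has length and key length at most $cn$, and information leakage at most four bits;
\item[(b)] $t/3\le\beta_{\mathsf{strong}}\le t$.
\end{enumerate}
In particular, $\beta_{\mathsf{strong}}/\beta_{\mathsf{weak}}\ge t/(3c)$.
\end{theorem}

\subsection{Instances from group presentations}

Both theorems come from one family of instances. A \emph{triangular presentation} consists of a finite set $\boldsymbol S$ with a distinguished symbol $e$, and a set $\boldsymbol T\subseteq\boldsymbol S^3$. For each $a\in\boldsymbol S$, the set $\boldsymbol T$ must contain $(a,e,a)$ and $(e,a,a)$, as well as $(a,a',e)$ and $(a',a,e)$ for some $a'$. The monoid generated by $\boldsymbol S$ subject to $e=1$ and $ab=c$ for $(a,b,c)\in\boldsymbol T$ is then a group $\Gamma$.

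Any finite group presentation, together with a word $w$, can be converted effectively to this form with $w\in\boldsymbol S$. Introduce symbols for the generators, for the prefixes of the relators and of $w$, and for their inverses. Add the required triples, and one triple for each extension of a prefix by a letter, representing the empty word and each full relator by $e$.

Given $(\boldsymbol S,\boldsymbol T)$, a symbol $w\in\boldsymbol S$ and an integer $k\ge2$, define the instance $\mathcal I$ in two parts.

\emph{1) Core.} There are $g=4+12|\boldsymbol S|$ core messages: $X_1,\dots,X_4$, and $P^a_{ij}$ for $a\in\boldsymbol S$ and ordered pairs $i\ne j$ in $[4]$. The \emph{lines} are the triples
\[\{X_i,X_j,P^a_{ij}\},\qquad\{P^a_{ij},P^b_{jl},P^c_{il}\}\quad\text{for }(a,b,c)\in\boldsymbol T\text{ and distinct }i,j,l.\]
For each member of each line, one receiver wants that member and knows the other two. The core insiders are
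\[(X_i;X_1,\dots,X_{i-1}),\qquad(P^a_{ij};X_i),\qquad(P^a_{ij};X_j).\]

\emph{2) Payload.} Put $\boldsymbol E=(P^e_{12},P^e_{34})$ and $\boldsymbol F=(P^w_{12},P^w_{34})$. There are $2k$ further messages $Y_1,\dots,Y_k,Z_1,\dots,Z_k$. For each $i\in[k]$ there are two receivers and one insider:
\[\text{receivers }(Y_i;Y_{-i},Z_i,\boldsymbol E,\boldsymbol F)\text{ and }(Z_i;Z_{-i},Y_i,\boldsymbol E,\boldsymbol F),\qquad\text{insider }(Y_i;Y_{-i},\boldsymbol E).\]

If, given the broadcast, $\boldsymbol F$ carries enough information beyond $\boldsymbol E$, the payload receivers can use it as a common mask. Two transmissions then serve all of them. If $\boldsymbol F$ carries nothing beyond $\boldsymbol E$, each pair $(Y_i,Z_i)$ needs its own transmission. The next theorem shows that the group decides which case occurs. We say that $w$ \emph{survives} if some homomorphism from $\Gamma$ to a finite group maps $w$ to a nonidentity element.

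\begin{theorem}\label{thm:exact}
For the instance $\mathcal I$,
\[
\beta_{\mathsf{perfect}}=\beta_{\mathsf{strong}}=
\begin{cases}g-2&\text{if $w$ survives},\\ g-4+k&\text{otherwise,}\end{cases}
\qquad
\beta_{\mathsf{weak}}=
\begin{cases}g-2&\text{if $w\ne1$ and $\Gamma$ is amenable},\\ g-4+k&\text{if $w=1$ in $\Gamma$.}\end{cases}
\]
\end{theorem}

The proofs rest on five lemmas. The first gives the codes, and the next three give the converses.

\begin{lemma}\label{lem:code}
For $n$-bit messages, $\mathcal I$ has the following zero-error binary linear codes, each with key length equal to its length.
\begin{enumerate}
\item[(a)] A code of length $(g-4+k)n$ with no leakage.
\item[(b)] For any $n\times n$ permutation matrices $(\theta_a)_{a\in\boldsymbol S}$ over $\mathbb F_2$ with $\theta_e=I$, a code of length $(g-2)n+4r$ with information leakage at most $4r+r'$, where
\[r=\sum_{(a,b,c)\in\boldsymbol T}\rank(\theta_a\theta_b+\theta_c),\qquad r'=\max\{0,\,n-2\rank(I+\theta_w)\}.\]
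\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:payload}
Every admissible sequence for $\mathcal I$ has length and key length at least $(g-2)n-o(n)$. If $H(\boldsymbol F|\boldsymbol E,V)=o(n)$, both are at least $(g-4+k)n-o(n)$.
\end{lemma}

\begin{lemma}\label{lem:strong}
Suppose that $w$ does not survive. Take any code for $\mathcal I$, with arbitrary alphabets, whose error and variational leakage are at most $\delta$. Then some function of $(\boldsymbol E,V)$ equals $\boldsymbol F$ with probability $1-O(\delta)$. The implied constant depends only on $|\boldsymbol S|$.
\end{lemma}

\begin{lemma}\label{lem:weak}
If $w=1$ in $\Gamma$, every admissible sequence for $\mathcal I$ satisfies $H(\boldsymbol F|\boldsymbol E,V)=o(n)$.
\end{lemma}

The last lemma makes the instance unicast. It is a secure analogue of the gadget of Dougherty and Zeger \cite{DZ}.

\begin{lemma}\label{lem:unicast}
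From $\mathcal I$ one can compute a unicast instance $\mathcal I'$ with $g'$ additional messages, where $g'$ does not depend on $k$, such that:
\begin{enumerate}
\item[(a)] each code of Lemma~\ref{lem:code} extends to a zero-error linear code for $\mathcal I'$ with the same leakage bound and at most $g'n$ more bits of length and key;
\item[(b)] a strongly secure (respectively, admissible) sequence for $\mathcal I'$ gives a strongly secure (respectively, admissible) sequence for $\mathcal I$ with the same length and key.
\end{enumerate}
\end{lemma}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:exact}}

Lemmas~\ref{lem:code}(a) and \ref{lem:payload} place all three rates between $g-2$ and $g-4+k$.

Suppose that $w$ survives. Let $\theta$ be a direct sum of copies of the regular representation of a finite quotient in which $w\ne1$. Then $r=0$. The permutation $\theta_w$ has no fixed points, so it has at most $n/2$ cycles. Since $\rank(I+\theta_w)$ is $n$ minus the number of cycles, $r'=0$. Lemma~\ref{lem:code}(b) gives $\beta_{\mathsf{perfect}}\le g-2$.

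Suppose that $\Gamma$ is amenable and $w\ne1$. If $\Gamma$ is finite, the previous case applies. Otherwise, take a F\o lner sequence: finite subsets of $\Gamma$, of sizes $n\to\infty$, such that left multiplication by each $a\in\boldsymbol S$ moves only $o(n)$ elements out of the subset. Extend these partial maps to permutations $\theta_a$ of the subset. Each relation fails at $o(n)$ points, and $\theta_w$ has $o(n)$ fixed points. Thus $r+r'=o(n)$, and $\beta_{\mathsf{weak}}\le g-2$.

If $w$ does not survive, Lemma~\ref{lem:strong} and Fano's inequality give $H(\boldsymbol F|\boldsymbol E,V)=o(n)$ for strongly secure sequences. If $w=1$, Lemma~\ref{lem:weak} gives this for all admissible sequences. In both cases Lemma~\ref{lem:payload} gives the lower bound $g-4+k$. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:keys}}

We use two classical results.
\begin{itemize}
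\item (Slobodskoi \cite{Slobodskoi}.) No algorithm decides, given a finite group presentation and a word, whether the word is trivial in every finite quotient.
\item (Kharlampovich \cite{Kharlampovich}.) Some finitely presented solvable, and hence amenable, group has an undecidable word problem.
\end{itemize}

Given a presentation and a word, compute $g$ and $g'$. Find $k\ge g+g'$ such that $t=g+g'+2k$ satisfies $f(t)\ge g+g'$, and output $\mathcal I'$. By Lemmas~\ref{lem:code}(a) and \ref{lem:unicast}, this instance has perfectly secure linear codes of rate at most $t$. Lemma~\ref{lem:unicast} also transfers the codes and converses in the proof of Theorem~\ref{thm:exact}. Where that theorem gives $g-2$, the rate of $\mathcal I'$ is at most $g+g'\le f(t)$. Where it gives $g-4+k$, the rate of $\mathcal I'$ is at least $k\ge t/3$.

A distinguishing algorithm would therefore contradict Slobodskoi's theorem under perfect or strong secrecy, and Kharlampovich's theorem under weak secrecy. To exclude an algorithm that outputs a number in $[\beta,\rho(t)\beta]$, for a computable $\rho(t)=o(t)$, choose $k\ge g+g'$ with $(g+g')\rho(t)<t/3$ instead.

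For the corollary, use Kharlampovich's group for all three criteria. Suppose that $w=1$, and append all private keys to $V$. Conditions \eqref{eq:adm} then hold, and $I(\boldsymbol M;V)$ changes by $o(n)$, so the converse applies unchanged.

Suppose that $w\ne1$. Modify the code in the proof of Lemma~\ref{lem:code}(b) as follows. The server adds $r'$ fresh random bits to the mask $\Xi$, in a complement of its range, to make it uniform. It sends these bits and part (ii) to each receiver separately, under that receiver's private one-time pad. This removes all leakage, in $\mathcal I'$ as well, and uses $O(r+r')=o(n)$ bits. \qed

\subsection{Proof of Theorem \ref{thm:gap}}

Take
\[\Gamma=\langle s_1,s_2,s_3\mid s_3s_1s_3^{-1}=s_1^2,\ \ s_2s_1^2=s_1^2s_2\rangle,\qquad w=(s_1s_2)(s_2s_1)^{-1}.\]
In a finite quotient, $s_1$ and $s_1^2$ have the same order. Hence $s_1$ is a power of $s_1^2$ and commutes with $s_2$. So $w$ does not survive. For $k\ge g+g'$, the instance $\mathcal I'$ satisfies (b), as in the preceding proof.

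For (a), let $n=2m\ge4$ and define permutations of $\mathbb Z_n$ by
\[
s_1(x)=x+1,\qquad
s_2(x)=\begin{cases}x+2&x\text{ even},\\x&x\text{ odd},\end{cases}\qquad
s_3(x)=\begin{cases}2x&0\le x<m,\\2x+1&m\le x<n.\end{cases}
\]
The second relation holds exactly. The permutations $s_3s_1$ and $s_1^2s_3$ differ only at $m-1$ and $n-1$, so the first relator acts as a transposition. The permutations $s_1s_2$ and $s_2s_1$ differ everywhere, so $w$ has no fixed points.

Assign to each symbol of the triangular presentation the permutation of the word it represents, with $\theta_e=I$. Only the triple that completes the first relator fails, and it contributes rank one. Thus $r=1$ and $r'=0$. Lemmas~\ref{lem:code}(b) and \ref{lem:unicast}(a) give (a) with $c=g+g'$. \qed

\subsection{Proof of Lemma \ref{lem:code}}

We describe a string, which the server encrypts with $K$ as a one-time pad. The outside eavesdropper then learns nothing, and receivers and insiders learn exactly the string. For (b), it has three parts:
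\begin{enumerate}
\item[(i)] $D^a_{ij}=P^a_{ij}+X_i+\theta_aX_j$ for all $a,i,j$;
\item[(ii)] $(\theta_a\theta_b+\theta_c)X_l$ for all $(a,b,c)\in\boldsymbol T$ and $l\in[4]$, encoded in $4r$ bits;
\item[(iii)] $\Xi+\sum_iY_i$ and $\Xi+\sum_iZ_i$.
\end{enumerate}
Here $\Xi\in\mathbb F_2^n$ is a linear function of $\big((I+\theta_w)X_2,(I+\theta_w)X_4\big)$ with entropy $n-r'$. The total length is $(g-2)n+4r$.

\emph{Decoding.} Part (i) serves the lines $\{X_i,X_j,P^a_{ij}\}$. Parts (i) and (ii) serve the other lines, because
\[D^a_{ij}+\theta_aD^b_{jl}+D^c_{il}+(\theta_a\theta_b+\theta_c)X_l=P^a_{ij}+\theta_aP^b_{jl}+P^c_{il}.\]
A payload receiver computes $(I+\theta_w)X_2=P^e_{12}+D^e_{12}+P^w_{12}+D^w_{12}$, and similarly $(I+\theta_w)X_4$. It thus knows $\Xi$ and decodes from part (iii).

\emph{Secrecy.} Part (ii) adds at most $4r$ bits to any leakage, so omit it. The variables $X_i,D^a_{ij},Y_i,Z_i$ are independent and uniform. Given parts (i) and (iii), the tuple $(X_1,\dots,X_4)$ is still uniform, so core insiders learn nothing. The view of the $i$-th payload insider is equivalent to
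\[(D^a_{jl})_{a,j,l},\quad Y_{-i},\quad X_1+X_2,\quad X_3+X_4,\quad\Xi+\textstyle\sum_jZ_j,\quad\Xi+Y_i.\]
All entries but the last are jointly independent of $(Y_i,\Xi)$. The leakage is therefore $I(Y_i;\Xi+Y_i)=r'$.

For (a), take every $\theta_a=I$, so that part (ii) is empty, and replace part (iii) by the $k$ sums $Y_i+Z_i$. All receivers decode. The core is secure as before, and $Z_i$ hides $Y_i$ from the $i$-th payload insider. \qed

\subsection{Proof of Lemma \ref{lem:payload}}

We have $I(\boldsymbol M;V)=I(\boldsymbol M;C|K)\le\log|\mathcal C|$ and $I(\boldsymbol M;V)\le I(\boldsymbol M;C)+\log|\mathcal K|$. It therefore suffices to bound
\[I(\boldsymbol M;V)=(g+2k)n-H(\boldsymbol M|V)+o(n)\]
from below.

Up to entropy $o(n)$, the variables $V,X_1,\dots,X_4$ determine the core. Together with $Y_{-1}$ and $Z_{-2}$, they also determine $Y_1$ and $Z_2$. Hence $H(\boldsymbol M|V)\le(2k+2)n+o(n)$, which proves the first claim.

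If $H(\boldsymbol F|\boldsymbol E,V)=o(n)$, then \eqref{eq:adm} gives
\[H(Y_i|Y_{-i},Z_i,\boldsymbol E,V)=o(n),\qquad H(Y_i|Y_{-i},\boldsymbol E,V)=n+o(n).\]
Thus $I(Y_i;Z_i|Y_{-i},\boldsymbol E,V)=n+o(n)$. Since $H(Z_i)=n+o(n)$, it follows that $H(Z_i|Y_1,\dots,Y_k,\boldsymbol E,V)=o(n)$ for every $i$. So $V$, the $X_i$ and the $Y_i$ determine all messages up to entropy $o(n)$. Hence $H(\boldsymbol M|V)\le(k+4)n+o(n)$, which proves the second claim. \qed

\subsection{Proof of Lemma \ref{lem:strong}}

A code will give permutations that satisfy the relations of $\Gamma$ at most points. The example in Theorem~\ref{thm:gap} shows that this alone does not give a finite quotient. However, the permutations also nearly normalize a family of ``translations'', and this lets us round their action to an exact one. The rounding step is in the spirit of self-correction \cite{BLR} and of the clustering of almost automorphisms in \cite{KunThom}. Related questions on approximate associativity are studied in \cite{GL}.

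Let $(R_x)_{x\in Q}$ be permutations of a finite set $Q$. For a permutation $\pi$ of $Q$, define
\[\Delta(\pi)=\min\ \mathbb E\,d(R_u\pi,R_{u'}),\]
where the minimum is over all couplings of two uniform elements $u,u'$ of $Q$.

\begin{lemma}\label{lem:round}
Let $(\theta_a)_{a\in\boldsymbol S}$ be permutations of $Q$, and let $x$ be uniform on $Q$. Suppose that:
\begin{enumerate}
\item[(R1)] some $Q_0\subseteq Q$ of density at least $1-\eta$ has $d(R_u,R_{u'})\ge1/2$ for all distinct $u,u'\in Q_0$;
\item[(R2)] $\mathbb E\,\Delta(R_x)\le\eta$;
\item[(R3)] $d(\theta_a\theta_b,\theta_c)\le\eta$ for all $(a,b,c)\in\boldsymbol T$;
\item[(R4)] $\mathbb E\,d(\theta_aR_x\theta_a^{-1},R_{\theta_ax})\le\eta$ for all $a\in\boldsymbol S$.
\end{enumerate}
If $w$ does not survive, then $d(\theta_w,\id)\le10^4\eta$.
\end{lemma}

\begin{proof}
We may assume $\eta\le10^{-4}$. Put $\epsilon=10^{-3}$. Reversing and gluing couplings, and using (R4), we get
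\[\Delta(\pi^{-1})=\Delta(\pi),\qquad\Delta(\pi\pi')\le\Delta(\pi)+\Delta(\pi'),\qquad\Delta(\theta_a\pi\theta_a^{-1})\le\Delta(\pi)+2\eta.\]
Let $(u,u')$ be an optimal coupling for $\pi$. We draw two consequences.

\emph{Gap.} By Markov's inequality, some outcome has $u,u'\in Q_0$ and $d(R_u\pi,R_{u'})\le2\Delta(\pi)$. According to whether $u=u'$ or not,
\begin{equation}\label{eq:gap}
d(\pi,\id)\le2\Delta(\pi)\qquad\text{or}\qquad d(\pi,\id)\ge\tfrac12-2\Delta(\pi).
\end{equation}

\emph{Correction.} The random permutation $R_u^{-1}R_{u'}$ has expected distance $\Delta(\pi)$ from $\pi$. By (R2), its expected $\Delta$ is at most $2\eta$. By Markov's inequality, some outcome $\pi^\sharp$ satisfies
\begin{equation}\label{eq:reset}
d(\pi,\pi^\sharp)\le3\Delta(\pi),\qquad\Delta(\pi^\sharp)\le6\eta\le\epsilon.
\end{equation}

Let $G=\{\pi:\Delta(\pi)\le\epsilon\}$. By \eqref{eq:gap}, two elements of $G$ are at distance at most $4\epsilon$ or at least $1/2-4\epsilon$. Being at distance at most $1/4$ is therefore an equivalence relation on $G$.

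For $\pi\in G$, equation \eqref{eq:reset} shows that $(\theta_a\pi\theta_a^{-1})^\sharp$ lies in $G$ and is within $6\epsilon$ of $\theta_a\pi\theta_a^{-1}$. So the map $\pi\mapsto(\theta_a\pi\theta_a^{-1})^\sharp$ changes distances by at most $12\epsilon$. It preserves both equivalence and inequivalence, and thus induces a permutation $\phi_a$ of the finite set of classes.

For $(a,b,c)\in\boldsymbol T$, the representatives of $\phi_a\phi_b[\pi]$ and $\phi_c[\pi]$ obtained in this way are within $18\epsilon+2\eta<1/4$ of each other. Hence $\phi_a\phi_b=\phi_c$ exactly, and $\phi$ is an action of $\Gamma$ on a finite set. Since $w$ does not survive, $\phi_w$ is the identity.

All but a fraction $2\eta+2\eta/\epsilon\le10^4\eta$ of the points $x$ satisfy
\[x,\theta_wx\in Q_0,\qquad R_x\in G,\qquad d(\theta_wR_x\theta_w^{-1},R_{\theta_wx})\le\epsilon.\]
For these points, $\phi_w[R_x]=[R_x]$ gives $d(R_x,R_{\theta_wx})\le4\epsilon+6\epsilon+\epsilon<1/2$. By (R1), $\theta_wx=x$.
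\end{proof}

We now prove Lemma~\ref{lem:strong}. We recover $P^w_{12}$ from $(P^e_{12},V)$ using the indices $1,2,3$. The same argument with the indices $3,4,1$ recovers $P^w_{34}$.

\textbf{Step 1: Conditioning and alphabets.}
For each value $v$ of $V$, let $\delta_v$ be the sum of the following quantities, all conditional on $V=v$: the error probabilities of the core receivers, and the distances from uniform of $(X_1,\dots,X_4)$ and of all pairs $(X_i,P^a_{ij})$ and $(X_j,P^a_{ij})$. The core insiders and the triangle inequality give $\mathbb E\,\delta_V=O(\delta)$. It suffices to achieve conditional error $O(\delta_v)$ for each $v$. Fix $v$ and write $\delta$ for $\delta_v$. We may assume that $\delta$ is small.

Below, \emph{usually} means with probability $1-O(\delta)$, and \emph{nearly uniform} means within $O(\delta)$ of uniform. For random permutations, $\pi\approx\pi'$ means $\mathbb E\,d(\pi,\pi')=O(\delta)$. Statements of these kinds about uniform arguments remain true for nearly uniform arguments.

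The pairs $(X_i,X_j)$, $(X_i,P^a_{ij})$ and $(X_j,P^a_{ij})$ are nearly uniform and usually determine one another. Hence all core alphabets have the same size up to a factor $1+O(\delta)$. Enlarge them to a common set $Q$ of the largest size. Near uniformity is preserved. We use the following fact repeatedly.
\begin{itemize}
\item[$(\star)$] If $U$ is nearly uniform on $Q^m$ and usually equals $\varphi(U')$, where $U'$ takes values in $Q^m$, then $U'$ is nearly uniform.
\end{itemize}
Indeed, the image of $\varphi$ has density $1-O(\delta)$, so all but an $O(\delta)$ fraction of $Q^m$ has exactly one preimage.

\textbf{Step 2: Permutations from decoders.}
Fix $P=P^a_{ij}$. Let $\lambda(x,y)$ be the decoder's estimate of $P$ when $(X_i,X_j)=(x,y)$. Let $f_\sigma(x)$ be the decoder's estimate of $X_j$ when $(P,X_i)=(\sigma,x)$. Since $(P,X_j)$ is nearly uniform, the map $(\sigma,x)\mapsto(\sigma,f_\sigma(x))$ has an image of density $1-O(\delta)$. Changing an $O(\delta)$ fraction of its values makes every $f_\sigma$ a permutation, and $X_j=f_P(X_i)$ still usually holds. Write $f[x,y]=f_{\lambda(x,y)}$.

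Unless defined otherwise, lowercase arguments are now independent and uniform on $Q$. Comparison with $(X_i,X_j,P)$ shows that $\lambda(x,y)$ is nearly uniform and that usually $\lambda(x,f_\sigma(x))=\sigma$. It follows that usually
\begin{equation}\label{eq:parallel}
f[x,y](x)=y,\qquad f[x',y']=f[x,y]\quad\text{for }y'=f[x,y](x').
\end{equation}

Call $\sigma$ \emph{legible} if $\lambda(x,f_\sigma(x))=\sigma$ for more than $3/4$ of all $x$. Then $\lambda(x,y)$ is usually legible, and
\begin{equation}\label{eq:legible}
d(f_\sigma,f_\tau)>1/2\qquad\text{for distinct legible }\sigma,\tau.
\end{equation}

Restore the indices, and let $(a,b,c)\in\boldsymbol T$. Let $\Phi$ be the decoder of $P^c_{13}$ from $(P^a_{12},P^b_{23})$. The identity
\[f^b_{23,\tau}\big(f^a_{12,\sigma}(x)\big)=f^c_{13,\Phi(\sigma,\tau)}(x)\]
usually holds at $(x,\sigma,\tau)=(X_1,P^a_{12},P^b_{23})$. This triple usually determines $(X_1,X_2,X_3)$, so it is nearly uniform by $(\star)$. We may thus replace its first entry by an independent uniform point. This gives
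\begin{equation}\label{eq:triangle}
f^b_{23}[y,z]\,f^a_{12}[x,y]\approx f^c_{13}[x,z].
\end{equation}

\textbf{Step 3: Translations.}
Write $f^a=f^a_{12}$. Two applications of \eqref{eq:triangle} give each of
\begin{align*}
f^a[x',y]^{-1}f^a[x,y]&\approx f^c_{13}[x',z]^{-1}f^c_{13}[x,z],\\
f^a[x,y']\,f^a[x,y]^{-1}&\approx f^b_{23}[y',z]^{-1}f^b_{23}[y,z].
\end{align*}
The first right side does not involve $y$, and is the same for the triples $(a,e,a)$ and $(e,a,a)$. The second does not involve $x$, and is the same for $(a,e,a)$ and $(e,e,e)$. By averaging, we can fix $x^*,y^*\in Q$ such that
\[L(x,x')=f^e[x',y^*]^{-1}f^e[x,y^*],\qquad L'(y,y')=f^e[x^*,y']\,f^e[x^*,y]^{-1}\]
satisfy, for all $a\in\boldsymbol S$,
\begin{equation}\label{eq:translation}
f^a[x',y]^{-1}f^a[x,y]\approx L(x,x'),\qquad f^a[x,y']\,f^a[x,y]^{-1}\approx L'(y,y').
\end{equation}
In the same averaging, we can ensure that
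\[Q_0=\{x:\lambda^e_{12}(x,y^*)\text{ is legible and }f^e[x,y^*](x)=y^*\}\]
has density $1-O(\delta)$.

Choose a uniform base point $(x_0,y_0)$ and set
\[R_x=L(x_0,x),\qquad\alpha_a=f^a[x_0,y_0],\qquad\theta_a=\alpha_a^{-1}\alpha_e.\]

\textbf{Step 4: The hypotheses of Lemma~\ref{lem:round}.}
We verify (R1)--(R4) with a value $\eta=\eta(x_0,y_0)$ of expectation $O(\delta)$.

\emph{(R1).} Distinct points of $Q_0$ have distinct labels $\lambda^e_{12}(x,y^*)$, because each $f^e_\sigma$ is injective. Apply \eqref{eq:legible}.

\emph{(R2).} Write $f=f^e$, and put $y_1=f[x,y](x_0)$ and $x''=f[x',y]^{-1}(y_1)$. Given $(x,x',y)$, the point $x''$ is uniform. By \eqref{eq:parallel}, usually
\[f[x_0,y_1]=f[x,y],\qquad f[x'',y_1]=f[x',y].\]
So usually $y=f[x_0,y_1](x)$ and $x'=f[x'',y_1]^{-1}(y)$. By $(\star)$, the tuple $(x_0,x,x'',y_1)$ is nearly uniform. Using \eqref{eq:translation} twice,
\[R_{x'}R_x^{-1}=L(x,x')\approx f[x',y]^{-1}f[x,y]\approx f[x'',y_1]^{-1}f[x_0,y_1]\approx R_{x''}.\]
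Given $(x_0,x)$, the point $x'$ is uniform, and the law of $x''$ is on average within $O(\delta)$ of uniform. Coupling $x''$ to a uniform point gives $\mathbb E\,\Delta(R_x)=\mathbb E\,\Delta(R_x^{-1})=O(\delta)$.

\emph{(R3).} Put $\gamma_a=f^a_{23}[y_0,z]$. Applying \eqref{eq:triangle} to $(a,b,c)$ and $(c,e,c)$ gives $\gamma_b\alpha_a\approx\gamma_e\alpha_c$. In particular, $\gamma_b\alpha_e\approx\gamma_e\alpha_b$. Hence $\alpha_b\alpha_e^{-1}\alpha_a\approx\alpha_c$, which is equivalent to $\theta_a\theta_b\approx\theta_c$.

\emph{(R4).} Put $y=\alpha_a(x)$. The triple $(x_0,y_0,y)$ is uniform. By \eqref{eq:parallel}, usually $f^a[x,y]=\alpha_a$ and $y_0=f^a[x,y](x_0)$. So $(x_0,x,y)$ is nearly uniform by $(\star)$. From \eqref{eq:translation},
\[
\alpha_aR_x\alpha_a^{-1}\approx\alpha_a\,f^a[x,y]^{-1}f^a[x_0,y]\,\alpha_a^{-1}
\approx f^a[x_0,y]\,f^a[x_0,y_0]^{-1}\approx L'(y_0,\alpha_ax).
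\]
Use this for $e$ at the point $x$, and for $a$ at the point $\theta_ax$, which is uniform given the base point. Since $\alpha_a\theta_a=\alpha_e$, we get $\alpha_eR_x\alpha_e^{-1}\approx\alpha_aR_{\theta_ax}\alpha_a^{-1}$. This is (R4).

\textbf{Step 5: Recovering $P^w_{12}$.}
Apply Lemma~\ref{lem:round} at each base point and average. We obtain $f^w[x_0,y_0]\approx f^e[x_0,y_0]$. For each $\sigma$, by \eqref{eq:legible}, at most one legible label $\tau$ of $P^w_{12}$ has $d(f^w_\tau,f^e_\sigma)\le1/4$. Let $\psi(\sigma)$ be this label if it exists, and arbitrary otherwise. By Markov's inequality, usually
\[\lambda^w_{12}(x_0,y_0)=\psi\big(\lambda^e_{12}(x_0,y_0)\big).\]
Since $(X_1,X_2)$ is nearly uniform, usually $P^w_{12}=\psi(P^e_{12})$. \qed

\subsection{Proof of Lemma \ref{lem:weak}}

The method is that of \cite{Yashfe}. We give a proof for our configuration. It suffices to consider a subsequence along which $h(\boldsymbol A)=\lim H(\boldsymbol A|V)/n$ exists for every set $\boldsymbol A$ of core messages. The function $h$ is \emph{almost entropic}: it lies in the closure of the set of entropy functions, which is a convex cone.

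We use the Ahlswede--K\"orner lemma in the following form \cite{MMRV,Kaced}. For any sets $\boldsymbol A,\boldsymbol B,\boldsymbol D$, an almost entropic function has an almost entropic extension by an element $u$ such that
\begin{equation}\label{eq:AK}
h(u|\boldsymbol A,\boldsymbol B)=0,\qquad h(\boldsymbol J|u)=h(\boldsymbol J|\boldsymbol D)\quad\text{for }\boldsymbol J=\boldsymbol A,\ \boldsymbol B,\ \boldsymbol A\cup\boldsymbol B.
\end{equation}
Call $h(\boldsymbol A)$ the rank of $\boldsymbol A$, and say that $\boldsymbol A$ \emph{determines} $\boldsymbol D$ if $h(\boldsymbol D|\boldsymbol A)=0$. If each of $\boldsymbol A$ and $\boldsymbol B$ determines $\boldsymbol D$, submodularity gives
\begin{equation}\label{eq:meet}
h(\boldsymbol D)\le h(\boldsymbol A)+h(\boldsymbol B)-h(\boldsymbol A,\boldsymbol B).
\end{equation}

By \eqref{eq:adm}, the $X_i$ are independent and have rank one. In any extension of $h$, consider families $p=(p_{ij})_{i\ne j}$ with
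\begin{equation}\label{eq:point}
h(p_{ij})=1,\qquad h(p_{ij},X_i)=h(p_{ij},X_j)=h(p_{ij},X_i,X_j)=2.
\end{equation}
Take such elements along the edges of a tree on a subset of $[4]$. Together with the $X_i$ at any one vertex, they determine the $X_j$ at all vertices of the tree. So these elements and that $X_i$ are independent.

Write $pq\to r$ if $h(p_{ij},q_{jl},r_{il})=2$ for all distinct $i,j,l$. Any two members of such a triple determine the third. Abbreviate the family $P^e$ by $e$. Call $p$ an \emph{arrow} if it satisfies \eqref{eq:point}, $pe\to p$ and $ep\to p$. By \eqref{eq:adm}, each $P^a$ is an arrow, and $P^aP^b\to P^c$ for $(a,b,c)\in\boldsymbol T$. Identify arrows $p,p'$ if $h(p_{ij},p'_{ij})=1$ for all $i\ne j$. Identified arrows are interchangeable in $h$. Below, $i,j,l,m$ are the four distinct indices.

\emph{Products exist in an extension.} For arrows $p,q$ and fixed $i,l$, put
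\[\boldsymbol L_0=\{X_i,X_l\},\qquad\boldsymbol L_1=\{p_{ij},q_{jl}\},\qquad\boldsymbol L_2=\{p_{im},q_{ml}\}.\]
Each has rank two, any two have joint rank three, and all three have joint rank four. For the pair $\boldsymbol L_1,\boldsymbol L_2$, the upper bound holds because $\boldsymbol L_1$ and $e_{jm}$ determine $\boldsymbol L_2$.

Apply \eqref{eq:AK} to $(\boldsymbol L_0,\boldsymbol L_1,\boldsymbol L_2)$. The new element has $h(u)=1$ and $h(u|\boldsymbol L_0)=h(u|\boldsymbol L_1)=0$. Applying \eqref{eq:meet} to $\boldsymbol L_0\cup\boldsymbol L_2$ and $\boldsymbol L_1\cup\boldsymbol L_2$ gives $h(u,\boldsymbol L_2)\le2$, so $\boldsymbol L_2$ also determines $u$. Each of $X_i,X_l$ is independent of $\boldsymbol L_1$, so $r_{il}:=u$ satisfies \eqref{eq:point}. Doing this for all ordered pairs $(i,l)$ gives $pq\to r$.

\emph{The product is an arrow.} The set $\{X_i,X_l,X_m\}$ determines both $\{r_{il},e_{lm},r_{im}\}$ and $\{e_{mi},r_{il},r_{ml}\}$. These triples are also determined by $\{p_{ij},q_{jl},q_{jm}\}$ and $\{p_{ij},p_{mj},q_{jl}\}$, respectively. By \eqref{eq:meet}, each has rank at most $3+3-4=2$. Thus $re\to r$ and $er\to r$.

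\emph{The product is unique.} Two candidates for $r_{il}$ are determined by $\boldsymbol L_0$ and by $\boldsymbol L_1$. Their joint rank is at most $2+2-3=1$.

\emph{The product is associative.} For arrows $p,q,s$, the elements $((pq)s)_{il}$ and $(p(qs))_{il}$ are determined by $\{X_i,X_l\}$ and by $\{p_{ij},q_{jm},s_{ml}\}$. Their joint rank is at most $2+3-4=1$.

Adjoin products repeatedly and take the union of the extensions. Its arrows form a monoid with identity $e$, and $a\mapsto P^a$ extends to a homomorphism from $\Gamma$ to this monoid. If $w=1$, the arrows $P^w$ and $P^e$ are identified. Hence $h(\boldsymbol F|\boldsymbol E)=0$. \qed

\subsection{Proof of Lemma \ref{lem:unicast}}

Let $N$ be a core message, with receivers $(N;\boldsymbol B_1),\dots,(N;\boldsymbol B_m)$. Every core message lies on at least two lines, so $m\ge2$. Remove these receivers. Add messages $U_j,U'_j$ for $j\in[m]$, together with
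\begin{align*}
\text{receivers}\quad&(N;U_1,\dots,U_m),\qquad(U_j;N,U'_j),\qquad(U'_j;U_j,\boldsymbol B_j),\\
\text{insiders}\quad&(N;U_{-j}),\qquad(U_j;U'_j),\qquad(U_j;N,\boldsymbol B_j).
\end{align*}
Doing this for every core message gives the unicast instance $\mathcal I'$.

\emph{Part (a).} Append $N+\sum_jU_j$ and the $m$ sums $N+U_j+U'_j$ to the string of Lemma~\ref{lem:code}. This adds $m+1\le2m$ symbols for $2m$ new messages. Every new receiver decodes; the one that wants $U'_j$ first recovers $N$ from $\boldsymbol B_j$ as before.

The appended symbols are independent of the old messages, so the old insiders gain nothing. Given the string, any $m-1$ of the $U_j$ are uniform and independent of the old messages, and $U'_j$ is a known shift of $U_j+N$. The third kind of new insider therefore learns nothing. The other two learn $I(N;V)$ bits. This is zero for the code of Lemma~\ref{lem:code}(a) and at most $4r$ for that of Lemma~\ref{lem:code}(b).

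\emph{Part (b).} Treat the new messages as private randomness of the server. We need only show that the removed receivers can decode.

For an admissible sequence,
\[H(N|U_j,U'_j,V)=H(N|U'_j,V)+H(U_j|N,U'_j,V)-H(U_j|U'_j,V)=o(n).\]
Since $H(U'_j|U_j,\boldsymbol B_j,V)=o(n)$, we get $H(N|U_j,\boldsymbol B_j,V)=o(n)$. Also $I(U_j;N,\boldsymbol B_j,V)=o(n)$, so $H(N|\boldsymbol B_j,V)=o(n)$.

Now suppose that the error and variational leakage are at most $\delta$. The message $N$ is nearly uniform given $(U_{-j},V)$, and can be decoded once $U_j$ is added. Hence $|\mathcal U_j|\ge(1-2\delta)|\mathcal N|$. Given $(U'_j,V)$, the message $U_j$ is nearly uniform and usually a function of $N$, with both defects $O(\delta)$ on average. The counting argument for $(\star)$ shows that $U_j$ usually has a unique preimage under this function. So $N$ can be recovered from $(U_j,U'_j,V)$, and hence from $(U_j,\boldsymbol B_j,V)$, with error $O(\delta)$.

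Finally, $U_j$ is within $\delta$ of being independent of $(N,\boldsymbol B_j,V)$. Replace it by an independent copy and fix the best value of that copy. This gives a decoder for $(N;\boldsymbol B_j)$ with error $O(\delta)$. \qed

\section{Conclusion}
\label{sec:conclusion}

We considered the extension of secure index coding proposed in \cite{MAG}, in which adversaries have side information. Theorem~\ref{thm:main} shows that the optimal key rate and code length cannot be approximated within any computable factor $o(t)$, under any of the three secrecy criteria. Consequently, computable inner and outer bounds for the general problem cannot meet within such a factor. Theorem~\ref{thm:gap} shows that the choice between weak and strong secrecy can change the rate by a factor of order $t$. Theorem~\ref{thm:exact} identifies the cause: on our instances, efficient strongly secure codes require a finite quotient of the group, while approximate permutation actions suffice for weak secrecy.

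Our converses do not cover leakage at a fixed positive rate, or private keys of a fixed positive rate. They also do not decide whether the conventional broadcast rate can be computed to any prescribed accuracy. That question is tied to effective approximation of the almost entropic cone (see \cite{KT}), and we leave it open.

\end{document}
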